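\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\Hb}{\bar{\mathbb H}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

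\begin{document}
\title{Refined universality for critical KCM:\\a short proof of the lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Critical kinetically constrained models (KCM) in two dimensions fall into seven classes, according to the order of the logarithm of their infection time. The lower bounds in this classification were completed by Hartarsky and Mar\^ech\'e. We give a short proof of all seven, using nothing beyond the Harris and van den Berg--Kesten inequalities. The combinatorial bottleneck is obtained by comparing just two configurations of a trajectory. The bootstrap percolation estimates, including the one for unbalanced families, come from a single covering algorithm and two first moment computations.
\end{abstract}

\section{Introduction and results}
\label{sec:intro}

\subsection{Kinetically constrained models}
KCM are reversible spin systems which serve as models of glassy dynamics (see \cite{HT} for background). We work in the general setting of \cite{CMRT}. An \emph{update family} $\cU$ is a finite collection of finite nonempty subsets of $\bbZ^2\setminus\{0\}$, called \emph{rules}. A configuration is a set $\eta\subset\bbZ^2$, whose elements are the \emph{infected} sites. Under the measure $\mu$, sites are infected independently with probability $q$.

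In the $\cU$-KCM each site $x$ carries a Poisson clock of rate $1$. When it rings, if $x+U\subset\eta$ for some $U\in\cU$, then $x$ is resampled, becoming infected with probability $q$ and healthy otherwise. If there is no such rule, nothing happens. We consider the stationary process $(\eta(t))_{t\ge0}$ started from $\mu$ and study the mean $\bbE_\mu[\tau_0]$ of
\[\tau_0=\inf\{t\ge0:0\in\eta(t)\}.\]
Throughout, $q$ is small enough, and the constants in $O(\cdot)$, $\Omega(\cdot)$, $\Theta(\cdot)$ depend only on $\cU$ and on choices made independently of $q$.

\subsection{Bootstrap percolation and universality}
A set $Z\subset\bbZ^2$ is \emph{closed} if $x+U\subset Z$ with $U\in\cU$ implies $x\in Z$. The \emph{closure} $[Z]$ is the smallest closed set containing $Z$. It is produced by \emph{bootstrap percolation}, which repeatedly infects the sites $x$ for which some $x+U$ is already infected. For $u\in S^1$ and $a\in\bbR$ set
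\[\bbH_u=\{x\in\bbZ^2:\ip xu<0\},\qquad\Hb_u(a)=\{x\in\bbZ^2:\ip xu\le a\}.\]
The direction $u$ is \emph{stable} if no rule is contained in $\bbH_u$. In that case every $\Hb_u(a)$ is closed. The family $\cU$ is \emph{critical} if every open semicircle contains a stable direction and some open semicircle contains only finitely many \cite{BSU}.

\begin{defn}[\cite{BDMS}]
\label{def:diff}
The \emph{difficulty} $\alpha(u)$ of a direction $u$ is $0$ if $u$ is not stable and $\infty$ if $u$ is stable but not isolated among stable directions. For an isolated stable direction it is the least cardinality of a set $Z\subset\bbZ^2$ such that $[\bbH_u\cup Z]\setminus\bbH_u$ is infinite. The difficulty of $\cU$ is
\[\alpha=\min_{v\in S^1}\ \max_{u:\ip uv>0}\alpha(u).\]
\end{defn}
For critical families $\alpha$ is a positive integer \cite{BSU,BDMS}. We call $u$ \emph{hard} if $\alpha(u)>\alpha$ and \emph{soft} if $\alpha(u)=\alpha$. A critical family is \emph{unbalanced} if it has two opposite hard directions and \emph{balanced} otherwise. Bollob\'as, Duminil-Copin, Morris and Smith \cite{BDMS} showed that in bootstrap percolation the logarithm of the infection time of the origin is typically of order
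\begin{equation}
\label{eq:E}
E=\begin{cases}q^{-\alpha}&\text{if $\cU$ is balanced,}\\q^{-\alpha}(\log(1/q))^2&\text{if $\cU$ is unbalanced.}\end{cases}
\end{equation}

\subsection{Universality for KCM}
A KCM is at least as slow as the corresponding bootstrap percolation \cite{MT} and can be much slower. The basic example is the East model, in which carrying an infection over a distance $L$ requires order $\log L$ simultaneous infections \cite{SE,CDG}. Mar\^ech\'e \cite{M} extended this bottleneck to all two-dimensional families with two non-opposite stable directions.

For critical families the role of a single infection is played by a large and very unlikely droplet. This idea gave sharp lower bounds for the Duarte model \cite{MMTDuarte} and the correct power of $q$ for all families with infinitely many stable directions \cite{HMaT}. Hartarsky and Mar\^ech\'e \cite{HM} then treated all critical families. Their classification uses three more terms. A critical family is \emph{rooted} if it has two non-opposite hard directions (and \emph{unrooted} otherwise), \emph{semi-directed} if it has exactly one hard direction, and \emph{isotropic} if it has none.

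\subsection{Results}
We give a new proof of the lower bounds in the two main theorems of \cite{HM}, with the same labels for the classes.

\begin{thm}
\label{th:infinite}
Let $\cU$ be a critical family of difficulty $\alpha$ with infinitely many stable directions. As $q\to0$, we have $\log\bbE_\mu[\tau_0]=\Omega(g(q))$, where
\begin{enumerate}[label=\textup{(\alph*)}]
\item $g(q)=q^{-2\alpha}(\log(1/q))^4$ if $\cU$ is unbalanced;
\item $g(q)=q^{-2\alpha}$ if $\cU$ is balanced.
\end{enumerate}
\end{thm}

\begin{thm}
\label{th:finite}
Let $\cU$ be a critical family of difficulty $\alpha$ with finitely many stable directions. As $q\to0$, we have $\log\bbE_\mu[\tau_0]=\Omega(g(q))$, where
\begin{enumerate}[label=\textup{(\alph*)},start=3]
\item $g(q)=q^{-\alpha}(\log(1/q))^3$ if $\cU$ is unbalanced and rooted;
\item $g(q)=q^{-\alpha}(\log(1/q))^2$ if $\cU$ is unbalanced and unrooted;
\item $g(q)=q^{-\alpha}\log(1/q)$ if $\cU$ is balanced and rooted;
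\item $g(q)=q^{-\alpha}\log\log(1/q)$ if $\cU$ is semi-directed;
\item $g(q)=q^{-\alpha}$ if $\cU$ is isotropic.
\end{enumerate}
\end{thm}

\begin{rem}
In \cite{HM} these results are stated as $\log\bbE_\mu[\tau_0]=\Theta(g(q))$, the upper bounds being quoted from other papers. The same quotation applies here: the bound $\log\bbE_\mu[\tau_0]=O(g(q))$ is \cite[Theorem 2(a)]{MMT} for class (a), \cite[Theorem 1]{HMT} for class (c) and \cite[Theorem 1]{H} for the others. For class (e), \cite{H} gives full details when the rules lie on the lattice axes. For general rules it proves the bound with an additional factor $\log\log\log(1/q)$ and sketches how to remove it. We have nothing to add on upper bounds.
\end{rem}

\subsection{Comments}
To our knowledge, the only previous proof covering all classes is that of \cite{HM}. It also draws on the closure proposition of \cite{HMaT} and on the droplet estimate for unbalanced families, which is the hardest part of \cite{BDMS}. We use no result of these three papers in the proof. We do keep the plan of \cite{HM}, in which a deterministic bottleneck is fed with bounds on droplets and crossings, and essentially its length scales. Each of the three ingredients is simplified.

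\emph{The bottleneck.} The induction on the number of droplets, with time reversal and a buffer zone, is due to Mar\^ech\'e \cite{M}. In \cite{M,HM} it contains a second induction along the trajectory, which maintains four properties and treats the sides of a box differently. We replace this by one comparison of two configurations that play symmetric roles. We also dispense with the contour constructed in \cite{HM} by planar duality. The principle that immobile clusters of defects force a logarithmic barrier appears, in another setting, in \cite{BH}.

\emph{Droplets.} We use a covering algorithm in the style of \cite{BSU,BDMS,HMaT}, with one additional move, which pushes a single side of a polygon. Together with the tilted directions and anisotropic norm of \cite{BDMS}, this move yields the unbalanced estimate directly, without the iterated hierarchies and icebergs used there.

\emph{Crossings.} For infinite difficulty, \cite{HM} uses hierarchies in the sense of \cite{Holroyd} and a covering algorithm with boundary. We count chains instead, as in Lipschitz percolation \cite{DDGHS}. For finite difficulty our argument is a streamlined form of the partition method of \cite{BDMS,HM}.

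\subsection{Organisation of the paper}
Section~\ref{sec:outline} describes the argument informally. Section~\ref{sec:dynamics} proves the bottleneck, and Section~\ref{sec:application} deduces the theorems from it and from two estimates on the measure $\mu$. These estimates are proved in Appendices~\ref{app:droplets} and~\ref{app:crossings}.

\section{Outline of the proof}
\label{sec:outline}
A droplet is a set of infections whose closure is connected and has diameter of order $K$, where $K$ is about $q^{-\alpha}$. It has probability $e^{-\Omega(E)}$. A crossing is a set of infections containing no droplet that nevertheless lets an infected half-plane advance a long way. In suitable boxes and in two suitable directions, crossings are too unlikely to be seen on our time scale.

Without crossings, bringing a droplet to the centre of a box of size $7^n$ requires $n+1$ disjoint droplets at once. To see this, suppose that $n$ suffice. By induction, at some time all of them are near the centre. Run the trajectory backwards from that time, until all droplets gather near one point of a surrounding ring, or until the initial time if they never do. Meanwhile, by induction again, no droplet touches the ring. The region inside the ring is therefore isolated, and the closure of its infections is conserved. We obtain two configurations with the same closure. One has its droplets near the centre, so the other has droplets too, and they are near a point of the ring. These two locations are far apart in one of our two directions, so one of the two configurations has a crossing.

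It follows that $\log\bbE_\mu[\tau_0]=\Omega((n+1)E)$. The class of $\cU$ determines $E$ and how large $n$ can be before crossings appear.

\section{East-like dynamics of droplets}
\label{sec:dynamics}

\subsection{Setting and preliminaries}
Fix a critical family $\cU$. Distances are Euclidean unless stated otherwise, and $r=\max_{U\in\cU}\diam(U\cup\{0\})$.

The directions orthogonal to some site of some rule cut $S^1$ into finitely many open arcs, on each of which stability is constant. We call the directions in the stable arcs \emph{generic}. If $u$ is generic, every rule contains a site $y$ with $\ip yu>0$. Isolated stable directions are cut points, so they are finitely many and have rational slope. Any other stable direction is an endpoint of an arc of generic directions.

By Definition~\ref{def:diff}, every open semicircle thus contains a generic direction or an isolated one of difficulty at least $\alpha$. By compactness, we can fix a finite set $\cT$ meeting every open semicircle and consisting of all isolated stable directions of difficulty at least $\alpha$ and some generic ones. Then $\max_{u\in\cT}\ip xu=\Theta(|x|)$. Since half-planes with outer normal in $\cT$ are closed, there is a constant $C_1\ge2$ such that, for finite $Z$,
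\begin{equation}
\label{eq:diam}
\diam[Z]\le C_1\diam Z.
\end{equation}

\begin{obs}
\label{obs:far}
If $W$ is closed and the sets $[W\cup Z_i]\setminus W$, $1\le i\le k$, are at distance more than $r$ from each other, then $[W\cup\bigcup_iZ_i]=\bigcup_i[W\cup Z_i]$. Indeed, a translated rule contained in the right-hand side is contained in one of its terms.
\end{obs}

Let $\kappa\ge r$ be a constant, to be fixed in Lemma~\ref{lem:small}, and let $K\ge3\kappa$. \emph{Connectedness} and \emph{components} refer to the graph joining sites at distance at most $3\kappa$.

\begin{defn}
An \emph{island} is a finite nonempty set $Z\subset\bbZ^2$ such that $[Z]$ is connected. A \emph{droplet} is an island with $K<\diam[Z]\le3C_1K$. We write $x\leftrightarrow y$ for the event that $\eta$ contains an island $Z$ with $x,y\in[Z]$ and $\diam[Z]\le K$. The \emph{parts} of a finite set $\omega$ are its intersections with the components of $[\omega]$.
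\end{defn}

The next lemma is the classical argument of Aizenman and Lebowitz \cite{AL}, in the form used in \cite{CC,BDMS}.

\begin{lem}
\label{lem:AL}
Let $\omega$ be finite. Each component $X$ of $[\omega]$ satisfies $X=[\omega\cap X]$. Moreover, $\omega$ contains a droplet if and only if some component of $[\omega]$ has diameter more than $K$.
\end{lem}
\begin{proof}
Partition $\omega$ into singletons, and merge two classes whenever their closures are within distance $3\kappa$. The closure of a connected set is connected, so all classes are islands. When the process stops, Observation~\ref{obs:far} shows that the closures of the classes are the components of $[\omega]$. If one of them has diameter more than $K$, consider the first class whose closure has this property. That class has diameter at most $2K+3\kappa\le3K$, so it is a droplet by \eqref{eq:diam}. The converse is clear.
\end{proof}

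The following is a variant of the crossings of \cite{BDMS,HM}.

\begin{defn}
A finite set $\eta$ has a \emph{$(u,\ell)$-crossing} if there are $a\in\bbR$ and a set $\omega\subset\eta$ containing no droplet such that $[\Hb_u(a)\cup\omega]\setminus[\omega]$ contains a site $x$ with $\ip xu\ge a+\ell$.
\end{defn}

Finally, we recall two inequalities. Let $\cA_1,\dots,\cA_k$ be events that depend on finitely many sites and are preserved by adding infections. The Harris inequality \cite{Harris} says that none of them occurs with probability at least $\prod_i(1-\mu(\cA_i))$. The BK inequality \cite{BK} says that $\eta$ contains disjoint sets $Z_1\in\cA_1,\dots,Z_k\in\cA_k$ with probability at most $\prod_i\mu(\cA_i)$.

\subsection{The combinatorial bottleneck}
Fix non-collinear directions $u_1,u_2$ and lengths $\ell_1,\ell_2\ge3C_1K$. By a \emph{crossing} we mean a $(u_i,\ell_i)$-crossing for some $i\in\{1,2\}$. Define a norm and its balls by
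\[N(x)=\max_{i\in\{1,2\}}\frac{|\ip x{u_i}|}{\ell_i},\qquad B(x,R)=\{y\in\bbZ^2:N(y-x)\le R\}.\]
Note that the closure of a droplet has $N$-diameter at most $1$.

\begin{prop}
\label{prop:main}
Let $n\ge0$ be an integer, $T>0$ and $\Lambda=B(0,7^n+2)$. Let $\rho$ be the probability that $\eta$ contains a droplet containing $0$. Let $p$ be the probability that $\eta\cap\Lambda$ has a crossing if $n\ge1$, and let $p=0$ if $n=0$. If
\begin{equation}
\label{eq:hyp}
\mu(0\leftrightarrow0)+|\Lambda|\rho\le\frac14\qquad\text{and}\qquad(1+2T|\Lambda|)\left((|\Lambda|\rho)^{n+1}+p\right)\le\frac14,
\end{equation}
then $\bbE_\mu[\tau_0]\ge T$.
\end{prop}

A \emph{legal path} in a finite set $\Lambda$ is a sequence $\eta_0,\dots,\eta_m$ of subsets of $\Lambda$ in which each $\eta_{t+1}$ differs from $\eta_t$ at a single site $z$, with $(z+U)\cap\Lambda\subset\eta_t$ for some $U\in\cU$. The successive values of $\eta(t)\cap\Lambda$ form a legal path. Since rules do not contain $0$, a legal path read backwards is legal. The proposition rests on two deterministic lemmas about a legal path $\eta_0,\dots,\eta_m$ in $\Lambda$.

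\begin{lem}[Isolation]
\label{lem:isolation}
Let $R\ge1$ and $B(x,R+1)\subset\Lambda$, and set
\[A=\{y\in\bbZ^2:R-1\le N(y-x)\le R+1\}.\]
If $\eta_t\cap A$ contains no droplet for all $t<m$, then $[\eta_0\cap V]=[\eta_m\cap V]$ for some set $V$ with $B(x,R)\subset V\subset B(x,R+1)$.
\end{lem}

\begin{lem}[Bottleneck]
\label{lem:bottleneck}
Let $n\ge0$ and $B=B(x,7^n)\subset\Lambda$. If $n\ge1$, assume that no $\eta_t$ has a crossing. If $\eta_0\cap B$ contains no droplet and $x$ belongs to a droplet contained in $\eta_m$, then some $\eta_t\cap B$ contains $n+1$ disjoint droplets.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:main}, given the lemmas]
Let $\cB$ be the event that $\eta\cap\Lambda$ contains $n+1$ disjoint droplets or, if $n\ge1$, has a crossing. By the BK inequality, $\mu(\cB)\le(|\Lambda|\rho)^{n+1}+p$. If $\cB$ occurs during $[0,2T]$, it occurs at time $2T$ or just before a clock ring in $\Lambda$. By stationarity, the expected number of such rings is $2T|\Lambda|\mu(\cB)$. Hence, by \eqref{eq:hyp}, the following hold together with probability at least $1/2$: the event $\cB$ does not occur during $[0,2T]$, the set $\eta(0)\cap\Lambda$ contains no droplet, and $0\leftrightarrow0$ fails for $\eta(0)$.

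Assume that they hold. Lemma~\ref{lem:AL} gives $0\notin[\eta(0)\cap\Lambda]$. By Lemma~\ref{lem:bottleneck}, no site of $B(0,2)$ belongs to a droplet of $\eta(t)\cap\Lambda$ for $t\le2T$. Thus, for each $t\le2T$, Lemma~\ref{lem:isolation} with $x=0$ and $R=1$ provides a set $V\ni0$ such that $\eta(t)\cap V\subset[\eta(0)\cap\Lambda]$. So $\tau_0\ge2T$ with probability at least $1/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:isolation}]
We may assume that $m\ge1$. Let $\Gamma=\{y\in\bbR^2:N(y-x)=R\}$. Every site within distance $2K$ of $\Gamma$ belongs to $A$. For $t<m$, the components of $[\eta_t\cap A]$ have diameter at most $K$ by Lemma~\ref{lem:AL}. Let $F_t$ be the union of those that come within distance $r$ of $\Gamma$. All its sites are within $K+r$ of $\Gamma$. Recall that $K\ge3r$.

We first show that $F_t=F_{t+1}$ for $t+1<m$. Let $z$ be the site changed in this step and $U$ the rule used. If $z\notin A$ or $z+U\subset A$, then $[\eta_t\cap A]=[\eta_{t+1}\cap A]$. Otherwise $\dist(z,\Gamma)>2K-r$. Consider the component $X$ of $z$ in the larger of the two closures. We have $\dist(X,\Gamma)>K-r>r$. Each other component is the closure of its own part, which does not contain $z$. So the two closures differ only inside $X$, and $F_t=F_{t+1}$.

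Set $V=B(x,R)\cup F_0$. It suffices to show that, if a site $z\in V$ is changed between times $t$ and $t+1$ using the rule $U$, then $z+U\subset V$, since this gives $[\eta_t\cap V]=[\eta_{t+1}\cap V]$. This is clear if $z\in B(x,R)$ and $\dist(z,\Gamma)>r$. Otherwise, $\dist(z,\Gamma)\le r$ or $z\in F_0=F_t$. In both cases $z+U\subset A$, so $\{z\}\cup(z+U)$ is a connected subset of $[\eta_t\cap A]$. Its component is contained in $F_t\subset V$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bottleneck}]
We use induction on $n$. The case $n=0$ holds because a droplet containing $x$ lies in $B(x,1)$. Let $n\ge1$ and $R=7^{n-1}$, and suppose that no $\eta_t\cap B$ contains $n+1$ disjoint droplets. For $y$ with $B(y,R)\subset B$, say that $\eta_t$ is \emph{concentrated at $y$} if $\eta_t\cap B(y,R)$ contains $n$ disjoint droplets. In that case
\begin{equation}
\label{eq:concentrated}
\text{every droplet contained in $\eta_t\cap B$ meets $B(y,R)$.}
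\end{equation}

By the induction hypothesis, some $\eta_s$ is concentrated at $x$. Let
\[A=\{y\in\bbZ^2:5R-1\le N(y-x)\le5R+1\}.\]
For $y\in A$ we have $B(y,R)\subset B\setminus B(x,R)$, so $\eta_s\cap B(y,R)$ contains no droplet. Let $t\le s$ be the last time at which the path is concentrated at a site of $A$, with $t=0$ if there is none. For $t<t'\le s$ and $y\in A$, the induction hypothesis for the reversed path $\eta_s,\dots,\eta_{t'}$ shows that $y$ belongs to no droplet of $\eta_{t'}$. So Lemma~\ref{lem:isolation} applies to $\eta_s,\dots,\eta_t$. It gives a set $V$ with $B(x,R)\subset V\subset B$ such that $\omega=\eta_s\cap V$ and $\omega'=\eta_t\cap V$ have the same closure.

Since $\omega$ contains a droplet, so does $\omega'$, by Lemma~\ref{lem:AL}. Hence $t\ne0$, and $\eta_t$ is concentrated at some $y\in A$. By \eqref{eq:concentrated}, all droplets of $\omega$ meet $B(x,R)$ and all droplets of $\omega'$ meet $B(y,R)$. From now on the pairs $(\omega,x)$ and $(\omega',y)$ play symmetric roles. As $N(y-x)\ge4R$, we may therefore assume that $f(y)\ge f(x)+4R$, where $f=\ip\cdot{u_i}/\ell_i$ for some $i$.

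Let $H=\{z\in\bbZ^2:f(z)\le f(x)+R\}$, so that $\omega\setminus H$ contains no droplet. Take a droplet $Z\subset\omega'$. Then
\[[Z]\subset[\omega']=[\omega]\subset[H\cup(\omega\setminus H)],\]
whereas $[Z]\not\subset[\omega\setminus H]$ by Lemma~\ref{lem:AL}. On $[Z]$ we have $f\ge f(y)-R-1\ge f(x)+R+1$. Thus $\omega$ has a $(u_i,\ell_i)$-crossing, and so does the configuration of the path containing it. This is a contradiction.
\end{proof}

\section{Application of Proposition~\ref{prop:main}}
\label{sec:application}
From now on, $E$ is given by \eqref{eq:E} and
\[K=\begin{cases}q^{-\alpha}&\text{if $\cU$ is balanced,}\\q^{-\alpha-1/4}&\text{if $\cU$ is unbalanced.}\end{cases}\]
The following estimates are proved in Appendices~\ref{app:droplets} and~\ref{app:crossings} respectively.

\begin{lem}
\label{lem:droplet}
We have $\mu(0\leftrightarrow0)=O(q)$, and $\rho\le e^{-cE}$ for some constant $c>0$.
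\end{lem}

\begin{lem}
\label{lem:crossing}
Fix a direction $u$. Let $\ell\ge6K$, let $\Lambda\subset\bbZ^2$ be finite and let $\Lambda^+$ be the set of sites within distance $K$ of $\Lambda$. Let $w$ be the largest number of sites of $\Lambda^+$ in a strip of width $\kappa$ orthogonal to $u$. The probability that $\eta\cap\Lambda$ has a $(u,\ell)$-crossing is at most $O(|\Lambda^+|)e^{-\Omega(\theta\ell)}$ in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $u$ is generic and $\theta=q^{-\alpha}/K$;
\item $u$ is isolated and hard, $w\le q^{-\alpha-3/4}$ and $\theta=q^{-\alpha}/K$;
\item $u$ is soft, $w\le q^{-\alpha}\sqrt{\log(1/q)}$ and $\theta=q^{1/4}$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorems~\ref{th:infinite} and~\ref{th:finite}]
Let $\delta\in(0,1/8)$ be a small constant. Choose non-collinear directions and parameters as follows.
\begin{center}
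\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c|c}
Class&$u_1,u_2$&$\ell_1$&$\ell_2$&$n$\\\hline
(a), (b)&generic&$q^{-3\alpha}$&$q^{-3\alpha}$&$\lfloor\delta E\rfloor$\\
(c), (e)&hard&$q^{-\alpha-1/2}$&$q^{-\alpha-1/2}$&$\lfloor\delta\log(1/q)\rfloor$\\
(f)&soft, hard&$q^{-\alpha-1/2}$&$q^{-\alpha}(\log(1/q))^{1/4}$&$\lfloor\delta\log\log(1/q)\rfloor$\\
(d), (g)&arbitrary&$q^{-\alpha-1/2}$&$q^{-\alpha-1/2}$&$0$
\end{tabular}
\end{center}
In class (f), $u_2$ is the unique hard direction, and an open semicircle with endpoints $\pm u_2$ contains a soft one by Definition~\ref{def:diff}. In classes (c), (e) and (f) all stable directions are isolated. In every class $\ell_i/K\to\infty$ and $(n+1)E=\Theta(g(q))$.

Let $\Lambda=B(0,7^n+2)$. Then $|\Lambda^+|=O(49^n\ell_1\ell_2)\le e^{cE/4}$ if $\delta$ is small enough. For the direction $u_i$ we have $w=O(7^n\ell_{3-i})$. Since $\log7<2$ and $\delta<1/8$, Lemma~\ref{lem:crossing} applies to both directions in the first three rows. It gives the following exponents.
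\begin{itemize}
\item In classes (a) and (b), $\theta\ell_i\ge q^{-3\alpha+1/4}$ by case (i).
\item In classes (c) and (e), $\theta\ell_i\ge q^{-\alpha-1/4}$ by case (ii).
\item In class (f), $\theta\ell_1=q^{-\alpha-1/4}$ by case (iii), and $\theta\ell_2=q^{-\alpha}(\log(1/q))^{1/4}$ by case (ii).
\end{itemize}
Each time $\theta\ell_i/g(q)\to\infty$, so $p\le e^{-c(n+1)E}$. This also holds in the last row, where $p=0$. By Lemma~\ref{lem:droplet}, $|\Lambda|\rho\le e^{-3cE/4}$. Hence \eqref{eq:hyp} holds with $T=e^{c(n+1)E/4}$, and Proposition~\ref{prop:main} concludes the proof.
\end{proof}

\appendix
\section{Bounds on droplets}
\label{app:droplets}

\subsection{Frames and small sets}
A \emph{frame} consists of a number $\sigma\le1$, a norm $\|\cdot\|\le|\cdot|$ and a finite set $\cF$ of linear forms. We use two of them.

In the \emph{round frame}, $\sigma=1$, $\|\cdot\|=|\cdot|$ and $\cF=\{\ip\cdot u:u\in\cT\}$.

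The \emph{flat frame} is defined only for unbalanced families. Let $\pm u^*$ be hard, and use orthonormal coordinates in which $u^*=(0,1)$. Set
\[\sigma=q^{1/(4\alpha+4)},\qquad\|x\|=|(\sigma x_1,x_2)|,\qquad f_\pm(x)=\pm x_2+b_\pm\sigma x_1.\]
Here $b_\pm=0$ if $\pm u^*$ is isolated. Otherwise $b_\pm\in\{-1,1\}$ is chosen so that the direction of $(b_\pm\sigma,\pm1)$ is generic for small $q$. Let
\[\cF=\{f_+,f_-\}\cup\{\sigma\ip\cdot u:u\in\cT\setminus\{\pm u^*\}\}.\]

The \emph{normal} of a form is the direction of its gradient. In both frames, each normal is generic or isolated of difficulty at least $\alpha$, and a form with soft normal $u$ equals $\sigma\ip\cdot u$. Moreover, the following hold uniformly in $q$.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} $\max_{f\in\cF}f(x)=\Theta(\|x\|)$ for $x\in\bbR^2$.
\item\label{F2} If a normal $u$ is generic, every rule contains a site $y$ with $\ip yu=\Omega(\|y\|)$.
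\end{enumerate}
Both are clear for the round frame. For \ref{F1} in the flat frame, use the coordinates $(\sigma x_1,x_2)$. As $\sigma\to0$, the gradients converge to $(b_\pm,\pm1)$ and to horizontal vectors of both signs, and no closed half-plane through the origin contains all of these. Property \ref{F2} needs checking only for $f_\pm$ with $b_\pm\ne0$. Every rule contains a site $y$ with $f_\pm(y)>0$. If $y_2=0$, then $f_\pm(y)=\|y\|$. If $y_2\ne0$, then both $f_\pm(y)$ and $\|y\|$ tend to $|y_2|$.

For soft $u$, a \emph{helper} for $\Hb_u(a)$ is a set of $\alpha$ sites of Euclidean diameter at most $\kappa$ contained in $\Hb_u(a+\kappa)\setminus\Hb_u(a)$. Other half-planes and the empty set have no helpers. The next lemma fixes $\kappa$. Similar statements appear in \cite{BDMS,HMaT}.

\begin{lem}
\label{lem:small}
If the constant $\kappa$ is large enough, the following holds in both frames. Let $H$ be empty or equal to $\Hb_u(a)$, where $u$ is the normal of a form in $\cF$. If $|Y|\le\alpha$ and $Y$ is not a helper for $H$, then every site of $[H\cup Y]\setminus H$ is within $\|\cdot\|$-distance $\kappa$ of $Y$.
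\end{lem}
\begin{proof}
First let $H$ be empty or $u$ be isolated. By induction on $k\le\alpha$, we prove the statement for $|Y|\le k$ with Euclidean distance and some constant $\kappa_k$ in place of $\kappa$. The case $k=0$ is trivial, and in the induction step we may assume that $|Y|=k$ and $Y\cap H=\varnothing$.

If $Y$ splits into two nonempty sets at distance more than $2\kappa_{k-1}+r$, we conclude by induction and Observation~\ref{obs:far}. Otherwise $Y$ has bounded diameter, and so does $[Y]$ by \eqref{eq:diam}. If $H$ is empty or $\dist([Y],H)>r$, then $[H\cup Y]=H\cup[Y]$ and we are done. In the remaining case $Y$ is at bounded distance from $H$. If $k=\alpha(u)$, then $u$ is soft and $Y$ is a helper once $\kappa_k$ is large enough. Suppose that $k<\alpha(u)$. As $u$ has rational slope, $H$ is a lattice translate of $\bbH_u$, and there are finitely many such pairs $(H,Y)$ up to translation. For each of them $[H\cup Y]\setminus H$ is finite by Definition~\ref{def:diff}. This completes the induction.

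Now let $u$ be generic and $d=\kappa_\alpha+r$. For some $j\in\{0,\dots,\alpha\}$, the strip $\Hb_u(a+(j+1)d)\setminus\Hb_u(a+jd)$ misses $Y$. Let $Y^-$ and $Y^+$ consist of the sites of $Y$ below and above it. Then $[H\cup Y^-]\subset\Hb_u(a+jd)$, while $[Y^+]$ is within $\kappa_\alpha$ of $Y^+$. So $[H\cup Y]=[H\cup Y^-]\cup[Y^+]$ by Observation~\ref{obs:far}. If $x\in[H\cup Y^-]$ is not in $H\cup Y^-$, then some site $x+y$ with $y$ as in \ref{F2} is infected before $x$ in bootstrap percolation, and $x+y\notin H$. Repeating this step, we reach a site $z\in Y^-$ with $\|z-x\|=O(\ip{z-x}u)=O(\alpha d)$.
\end{proof}

\subsection{Covering}
In this subsection we fix a frame and measure distances, diameters and balls with $\|\cdot\|$. A \emph{seed} is a set of $\alpha+1$ sites of diameter at most $5\alpha\kappa$. For $j\in\bbZ$, let $S_j(u)=\Hb_u((j+1)\kappa)\setminus\Hb_u(j\kappa)$. A \emph{helper in $S_j(u)$} is a helper for $\Hb_u(j\kappa)$.

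\begin{lem}
\label{lem:covering}
There is a constant $C_2$ such that the following holds. If $h\ge1$ is an integer and $Z$ is an island with $\diam[Z]\ge C_2h$, then for some ball $D$ of radius $C_2h$ centred at a site of $Z$, the set $Z\cap D$ contains either
\begin{enumerate}[label=\textup{(\Roman*)}]
\item $h$ disjoint seeds, or
\item for some soft $u$, at least $h/\sigma$ disjoint helpers, which can be arranged in at most $C_2h$ runs. A run consists of one helper in each $S_j(u)$, for $j$ in an interval of integers.
\end{enumerate}
\end{lem}
\begin{proof}
A \emph{polygon} is a vector $a\in(\sigma\kappa\bbZ)^\cF$, viewed as the closed set
\[P=\{x\in\bbZ^2:f(x)\le a_f\text{ for all }f\in\cF\}.\]
By \ref{F1}, the convex hull of $\cF$ contains a dual ball of constant radius around $0$. So $-\sum_ff$ is a combination of the forms with bounded nonnegative coefficients. Hence $\sum_f\gamma_ff=0$ for some $1\le\gamma_f=O(1)$. Define the \emph{size} of $P$ by
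\[s(a)=\sum_f\gamma_fa_f=\sum_f\gamma_f(a_f-f(x)),\]
where $x$ is arbitrary. For $x,y\in P$ we have $f(y-x)\le a_f-f(x)\le s(a)$, so $\diam P=O(s(a))$ by \ref{F1}. If two polygons $a,a'$ are at bounded distance, then taking $x$ in one of them and close to the other gives $s(a\wedge a')\ge-O(1)$. Here $\wedge$ and $\vee$ denote the coordinatewise minimum and maximum. Thus
\begin{equation}
\label{eq:subadd}
s(a\vee a')=s(a)+s(a')-s(a\wedge a')\le s(a)+s(a')+O(1).
\end{equation}

\emph{The algorithm.} Link two sites of $Z$ if they are within distance $5\kappa$, and call the resulting classes with at most $\alpha$ sites \emph{crumbs}. Every site of $Z$ outside the crumbs belongs to a seed contained in $Z$. Choose a maximal family of disjoint seeds in $Z$. For each of them take the smallest polygon containing all sites within distance $5\alpha\kappa$ of it. These polygons have size $O(1)$ and cover all of $Z$ outside the crumbs. Perform the following moves as long as possible, pushing only when no merge is available.
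\begin{itemize}
\item \emph{Merge.} Replace two polygons $a,a'$ at distance at most $20\alpha\kappa$ by $a\vee a'$.
\item \emph{Push.} If $Z$ contains a helper for a half-plane $\{f\le a_f\}$ of a polygon $P$, at distance at most $5\kappa$ from $P$, increase $a_f$ by $\sigma\kappa$. The new half-plane contains the helper.
\end{itemize}

The helpers used for a given $f$ are disjoint. Indeed, suppose that $Y$ pushes $P$, and that later a helper $Y'$ meeting $Y$ pushes $P'$. Then $\dist(P,P')\le12\kappa$. As no merge is available at that moment, $P'$ is the polygon into which $P$ has grown. So its half-plane for $f$ contains $Y$ and misses $Y'$, which is absurd. In particular, the algorithm terminates.

If a polygon was built from $m$ seeds and $k$ pushes, call $m+\sigma k$ its \emph{weight}. It took $m-1$ merges, and each push adds $O(\sigma)$ to the size. By \eqref{eq:subadd}, its diameter is therefore at most a constant times its weight. Furthermore, for each $f$, the helpers used form at most $m$ runs. To see this, keep one current run, ending at the side $\{f=a_f\}$. A push extends it, and a merge keeps current the run of the polygon with the larger $a_f$.

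\emph{The output covers $[Z]$.} At the end, each crumb $Y$ is within $5\kappa$ of at most one polygon. Call it $P_Y$, with $P_Y=\varnothing$ if there is none. As no push is available, $Y$ is not a helper for any half-plane of $P_Y$. The set $[P_Y\cup Y]$ is contained in $[H\cup Y]$ for each of these half-planes $H$. So, by Lemma~\ref{lem:small}, the set $Y^*=[P_Y\cup Y]\setminus P_Y$ lies within $\kappa$ of $Y$.

It follows that the final polygons and the sets $Y^*$ are at distance more than $3\kappa$ from each other, except for the pairs $(P_Y,Y^*)$. A translated rule contained in their union $W$ thus lies in a single polygon or in a single $[P_Y\cup Y]$. So $W$ is closed, and $[Z]\subset W$. Being connected, $[Z]$ lies in a single $Y^*$ or within bounded distance of a single polygon.

\emph{Conclusion.} If $C_2$ is large enough, some final polygon therefore has weight at least $(|\cF|+1)h$. The first polygon to reach this weight has weight at most $2(|\cF|+1)h$, and hence diameter $O(h)$. It contains its seeds, and the helpers used to build it are within $6\kappa$ of it. Either it has at least $h$ seeds, which gives (I), or at least $h/\sigma$ of its pushes concern the same form, which gives (II).
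\end{proof}

\subsection{Probability estimates}
We return to Euclidean distances.

\begin{lem}
\label{lem:round}
There is a constant $C_3$ such that, for all integers $h\ge1$ and all $d\ge C_2h$, the probability that $\eta$ contains an island $Z$ with $0\in[Z]$ and $C_2h\le\diam[Z]\le d$ is at most $O(d^2)(C_3hq^\alpha)^h$.
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:covering} in the round frame. In both cases, one of $O(d^2)$ balls of radius $C_2h$ contains $h$ disjoint infected sets, each with $\alpha$ sites and bounded diameter. Each ball contains $O(h^2)$ candidates for such a set. So, for a given ball, this has probability at most $(O(h^2)q^\alpha)^h/h!\le(C_3hq^\alpha)^h$.
\end{proof}

Fix a small constant $\varepsilon>0$, depending on $C_2$ and $C_3$, and set $\lambda=\varepsilon q^{-\alpha}/K$. We write $x\Leftrightarrow y$ if $x\leftrightarrow y$ is realised by an island with more than $\alpha$ sites.

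\begin{lem}
\label{lem:moment}
We have
\[\sum_y\mu(0\leftrightarrow y)e^{\lambda|y|}=O(q),\qquad\sum_y\mu(0\Leftrightarrow y)e^{\lambda|y|}=O(q^{\alpha+1}).\]
\end{lem}
\begin{proof}
Split according to the integer $d\le K+1$ such that $d-1\le\diam[Z]<d$, where $Z$ is the island. Let $d_0$ be a large constant. The terms with $d\le d_0$ contribute $O(q)$ and $O(q^{\alpha+1})$ respectively, since they require $1$ or $\alpha+1$ infections within distance $d_0$ of $0$.

For $d>d_0$, take $h=\lceil\lambda d\rceil+12$. Then $C_2h\le d-1$ and $h\le3\varepsilon q^{-\alpha}$. There are $O(d^2)$ choices of $y$, so by Lemma~\ref{lem:round} the contribution of $d$ is at most $O(d^4)(eC_3hq^\alpha)^h$. The function $h\mapsto(eC_3hq^\alpha)^h$ decreases on $[12,3\varepsilon q^{-\alpha}]$, so this is $O(d^4q^{12\alpha})$. As $K\le q^{-2\alpha}$, these contributions sum to $O(q^{2\alpha})=O(q^{\alpha+1})$.
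\end{proof}

A set of $w$ sites contains $O(w)$ sets of $\alpha$ sites with diameter at most $\kappa$. By the Harris inequality, it contains an infected helper with probability at most
\begin{equation}
\label{eq:harris}
1-(1-q^\alpha)^{O(w)}\le1-e^{-O(wq^\alpha)}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:droplet}]
The first assertion follows from Lemma~\ref{lem:moment}. For balanced families, the second is Lemma~\ref{lem:round} with $h=\lfloor\varepsilon q^{-\alpha}\rfloor$ and $d=3C_1K$.

Let $\cU$ be unbalanced. We use the flat frame and $h=\lceil\xi q^{-\alpha}\log(1/q)\rceil$, where $\xi>0$ is a small constant. The closure of a droplet has $\|\cdot\|$-diameter at least $\sigma K\ge q^{-\alpha-1/8}\ge C_2h$, so Lemma~\ref{lem:covering} applies. For a droplet containing $0$, there are $O(K^2)$ choices of the ball $D$. Fix one. It is an ellipse of height $O(h)$ and width $O(h/\sigma)$.

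There are $O(h^2\sigma^{-\alpha-1})=O(h^2q^{-1/4})$ possible seeds in $D$. So (I) has probability at most
\[\frac{\left(O(h^2)q^{\alpha+3/4}\right)^h}{h!}\le\left(O(h)q^{\alpha+3/4}\right)^h\le q^{h/2}.\]

For (II), there are $q^{-O(h)}$ choices of $u$ and of the intervals indexing the runs. Since $u$ is soft, $u\ne\pm u^*$, so each $S_j(u)\cap D$ has $O(h)$ sites. By \eqref{eq:harris}, it contains an infected helper with probability at most $1-q^{O(\xi)}$, which is at most $1-\sqrt\sigma$ for $\xi$ small enough. By the BK inequality, (II) has probability at most
\[q^{-O(h)}(1-\sqrt\sigma)^{h/\sigma}\le q^{-O(h)}e^{-h/\sqrt\sigma}\le q^h.\]
Altogether, $\rho\le O(K^2)q^{h/2}\le e^{-\Omega(E)}$.
\end{proof}

\section{Bounds on crossings}
\label{app:crossings}
We prove Lemma~\ref{lem:crossing}. Suppose that $\eta\cap\Lambda$ has a $(u,\ell)$-crossing, given by $a$, $\omega$ and $x$. Write $H=\Hb_u(a)$. By Lemma~\ref{lem:AL}, the parts of $\omega$ are disjoint islands whose closures have diameter at most $K$ and lie in $\Lambda^+$. In each case we extract a chain of distinct parts and apply the BK inequality.

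\subsection{Crossing in a generic direction}
\begin{proof}[Proof of Lemma~\ref{lem:crossing}(i)]
Choose a constant $\beta\in(0,1]$ such that every rule contains a site $y$ with $-y$ in the cone
\[\cC=\{v\in\bbZ^2:\ip vu\le-\beta|v|\}.\]
Note that $0\in\cC$, $\cC+\cC\subset\cC$ and $H+\cC\subset H$. A \emph{chain} is a sequence $X_1,\dots,X_m$ of components of $[\omega]$ with $\dist(X_1,H)\le r$ and $\dist(X_{i+1},X_i+\cC)\le r$ for $i<m$. Let $W$ be the union of $H$ and of the sets $X_m+\cC$ over all chains. Then $W+\cC\subset W$, and $W$ contains every component of $[\omega]$ within distance $r$ of it.

The set $W\cup[\omega]$ is closed. Indeed, let $z+U$ be contained in it. If $z+U$ misses $W$, then $z\in[\omega]$. If it meets $W$, then it is contained in $W$, so $z=(z+y)-y\in W+\cC\subset W$ for a suitable $y\in U$.

Hence $x\in W\setminus H$, so $x\in X_m+\cC$ for some chain. Taking a shortest one, we may assume that its components are distinct. We obtain sites $x_i,y_i\in X_i$ such that the events $x_i\leftrightarrow y_i$ are realised by disjoint islands, and
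\[x_1\in\Lambda^+,\qquad\dist(x_{i+1}-y_i,\cC)\le r,\qquad\ip{y_m-x_1}u\ge\ell-r.\]
The second condition gives $\ip{x_{i+1}-y_i}u\le2r-\beta|x_{i+1}-y_i|$. Combining it with the third, we get
\[1\le e^{-\lambda(\ell-r)}\prod_{i=1}^me^{\lambda|y_i-x_i|}\prod_{i=1}^{m-1}e^{\lambda(2r-\beta|x_{i+1}-y_i|)}.\]
Multiply by the BK bound $\prod_i\mu(x_i\leftrightarrow y_i)$ and sum over all sequences of sites. By Lemma~\ref{lem:moment} and $\sum_ve^{-\lambda\beta|v|}=O(\lambda^{-2})$, the probability of a crossing is at most
\[|\Lambda^+|e^{-\lambda(\ell-r)}\sum_{m\ge1}\left(O(q)\right)^m\left(O(\lambda^{-2})\right)^{m-1}.\]
The series is bounded, since $\lambda\ge\varepsilon q^{1/4}$.
\end{proof}

\subsection{Crossing in an isolated direction}
\begin{proof}[Proof of Lemma~\ref{lem:crossing}(ii) and (iii)]
Write $H_j=\Hb_u(j\kappa)$ and $S_j=S_j(u)$. Set $j_0=\lceil a/\kappa\rceil$ and $J=\lfloor\ell/(2\kappa)\rfloor$. We claim that, for each $j$ with $j_0\le j<j_0+J$, some part $Z$ of $\omega$ satisfies one of the following:
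\begin{itemize}
\item $|Z|>\alpha$ and $[Z]$ meets $H_{j+3}\setminus H_j$;
\item $u$ is soft and $Z$ is a helper in $S_j$.
\end{itemize}

Suppose not. Then, for every part $Z$, the set $[H_j\cup Z]\setminus H_j$ lies within $\kappa$ of $[Z]$. For $|Z|\le\alpha$ this is Lemma~\ref{lem:small} in the round frame. For $|Z|>\alpha$, the connected set $[Z]$ lies inside $H_j$ or outside $H_{j+3}$, so $[H_j\cup Z]=H_j\cup[Z]$. The closures of the parts are more than $3\kappa$ apart and $H\subset H_j$, so Observation~\ref{obs:far} gives $x\in[H_j\cup Z]$ for a single part $Z$. As $x\notin H_j\cup[Z]$, we must have $\dist([Z],H_j)\le r$. Then $[H_j\cup Z]\subset\Hb_u(j\kappa+r+K)$. But $j\kappa+r+K\le a+\ell/2+2K<a+\ell$, contradicting the choice of $x$. This proves the claim.

Starting from $j_0$, and as long as $j_{i-1}<j_0+J$, take such a part $Z_i$ for $j=j_{i-1}$, and let $j_i$ be the least integer with $[Z_i]\subset H_{j_i}$. Since $[Z_i]\not\subset H_{j_{i-1}}$, the sequence $(j_i)$ is increasing and the parts $Z_i$ are distinct. The part $Z_i$ realises the event $\cA_{j_{i-1},j_i}$, where for $k>j$ we define $\cA_{j,k}$ as the union of the following events:
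\begin{itemize}
\item $y\Leftrightarrow z$ for some $y\in\Lambda^+\cap H_{j+3}\setminus H_j$ and $z\in S_{k-1}$;
\item if $u$ is soft and $k=j+1$, the set $\eta\cap\Lambda$ contains a helper in $S_j$.
\end{itemize}

Let $\nu=\varepsilon\theta$, so that $\nu\le\lambda$. In the first event there are at most $3w$ choices of $y$, and $\kappa(k-j)\le|z-y|+4\kappa$. By Lemma~\ref{lem:moment} and \eqref{eq:harris},
\[\sum_{k>j}\mu(\cA_{j,k})e^{\nu\kappa(k-j)}\le O(wq^{\alpha+1})+\mathbf 1_{\{u\text{ is soft}\}}\left(1-e^{-O(wq^\alpha)}\right)e^{\nu\kappa}.\]
In case (ii) the right-hand side is $O(q^{1/4})$. In case (iii) it is at most $1-q^{1/8}+O(q^{1/4})$. So it is at most $1$ in both cases.

Consequently, for fixed $j_0$, the products $\prod_i\mu(\cA_{j_{i-1},j_i})e^{\nu\kappa(j_i-j_{i-1})}$ sum to at most $1$ over all increasing sequences stopped on reaching or passing $j_0+J$. By the BK inequality, such a sequence of events is realised by disjoint sets with probability at most $e^{-\nu\kappa J}\le e^{-\nu\ell/3}$. Finally, $H_{j_0+3}\setminus H_{j_0}$ must meet $\Lambda^+$, which leaves at most $3|\Lambda^+|$ values of $j_0$.
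\end{proof}

\end{document}
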